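\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}

\title{On the theorems of Bouazzaoui and Lim\\ on the Galois structure of units}
\author{Claude}
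\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouazzaoui and Lim gave a class number criterion for the unit lattice of a Galois extension of $\Q$, or of an imaginary quadratic field, to be factor equivalent to the standard cyclic module. They used it to show that non-abelian $p$-rational $p$-extensions of $\Q$ have no local Minkowski unit. We give short, mutually independent proofs of these two theorems. The criterion follows from a comparison of two covolumes. The non-existence theorem follows from the order of one cohomology group, and it extends to all totally real $p$-rational Galois fields whose Galois group has commutator subgroup of order divisible by $p$. We also recover their two theorems on relative extensions.
\end{abstract}

\section{Introduction}

Call a number field $k$ \textit{admissible} if it is $\Q$ or imaginary quadratic. Consider a finite Galois extension $K/k$ with group $G$ in which no infinite place ramifies. By a theorem of Minkowski, the two $\Z[G]$-lattices
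\[
E_K:=\OO_K^\times/\mu(K)\qquad\text{and}\qquad \A_G:=\Z[G]/(s_G),\quad s_G=\sum_{g\in G}g,
\]
become isomorphic over $\Q$. One says that $K$ has a \textit{Minkowski unit} if they are already isomorphic over $\Z$. It has a \textit{local Minkowski unit at $p$} if they are isomorphic over $\Z_p$, and a \textit{local Minkowski unit} if this holds for every $p$. A still weaker condition is that the two lattices be \textit{factor equivalent} in the sense of Fr\"ohlich (see \S\ref{sec-factor}).

For abelian $G$, Burns \cite{Burns} found a criterion for the existence of local Minkowski units. Bouazzaoui and Lim \cite{BL} studied the problem for arbitrary $G$. This paper gives simpler proofs of the four theorems stated in their introduction, and uses no result of \cite{BL}. It has two parts.

\begin{center}
I. Representation-Theoretic Part (\S\ref{sec-factor} -- \S\ref{sec-A})
\end{center}

For a Galois extension with top field $K$ and a subgroup $H$ of its Galois group, put
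\[
\lambda(H):=\bigl|\ker\bigl(H^1(H,\mu(K))\to H^1(H,\OO_K^\times)\bigr)\bigr|.
\]
As usual, $h$ denotes the class number and $w$ the number of roots of unity.

\begin{thmx}[Bouazzaoui--Lim]\label{thmA}
Let $K$ be a finite Galois extension of an admissible field, unramified at the infinite places, with group $G$. The lattices $E_K$ and $\A_G$ are factor equivalent if and only if every $G$-relation $\sum_{H\le G}n_HH$ satisfies
\[
\prod_{H\le G}\left(\frac{|H|\cdot h_{K^H}\cdot\lambda(H)}{w_{K^H}}\right)^{n_H}=1.
\]
\end{thmx}

The proof in \cite{BL} passes through the theory of regulator constants. It combines Bartel's translation of factor equivalence into that theory \cite{Bartel14}, his formula for the regulator constants of units \cite{Bartel12}, and the evaluation of a circulant Gram determinant. (For recent work on these invariants, see \cite{Caputo}.)

We instead compute the indices that define factor equivalence. The arithmetic step is a special case of a theorem of Fr\"ohlich \cite{Frohlich89} and de Smit \cite[Thm.~5.2]{deSmit}, which we prove in full from Dirichlet's unit theorem and the class number formula. The only other step is to observe that the augmentation ideal $I_G$ satisfies $(\A_G^H:I_G^H)=(G:H)$. This index accounts for the factor $|H|$ in the theorem.

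\begin{center}
II. Arithmetic Part (\S\ref{sec-prat} -- \S\ref{sec-rel})
\end{center}

Let $p$ be an odd prime. A totally real number field is \textit{$p$-rational} if its maximal abelian pro-$p$ extension unramified outside $p$ has Galois group $\Z_p$. The last assertion of the next theorem is the principal arithmetic result of \cite{BL}.

\begin{thmx}\label{thmB}
Let $p$ be an odd prime, and let $F$ be a totally real $p$-rational number field that is Galois over $\Q$ with group $G$. If $p$ divides the order of the commutator subgroup $[G,G]$, then $F$ has no local Minkowski unit at $p$. In particular, no non-abelian $p$-rational $p$-extension of $\Q$ has a local Minkowski unit.
\end{thmx}

In \cite[\S\S6--7]{BL}, the case of $p$-extensions is deduced from Theorem \ref{thmA}. That deduction uses Burns's theorem on genus fields, the Tornehave--Bouc classification of the relations of $p$-groups, Movahhedi's theorem on the ascent of $p$-rationality, and the structure of Demu\v{s}kin groups. It ends with a case analysis of inertia groups and class numbers.

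None of these ingredients is needed here. Since $F$ is $p$-rational, $\Z_p\otimes E_F$ is the kernel of the norm on the principal semi-local units at $p$. The resulting cohomology sequence shows that $H^1(G,\Z_p\otimes E_F)$ has order at least the $p$-part of $|G|$. A local Minkowski unit would force this order to be the $p$-part of $|G^{\ab}|$.

The use of cohomology to study unit lattices is well established. Burns, Lim and Maire \cite{BLM} describe $H^1$ of the units in cyclic $p$-extensions by means of invariant ideals. Closest to our argument, Lee and Lim \cite{LeeLim} show that $H^1$ of the Sylow $p$-subgroup detects local Minkowski units at $p$ when $G$ is the direct product of a cyclic $p$-group and a group of order prime to $p$. For such groups $p\nmid|[G,G]|$, so their setting is disjoint from that of Theorem \ref{thmB}. What we add is the count in Proposition \ref{H1}, which is valid for every $G$.

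In \S\ref{sec-rel}, the index computation of Part I also yields the two remaining theorems.

\begin{thmx}[Bouazzaoui--Lim]\label{thmC}
For each finite group $G$ and odd prime $p$, there is a finite set $\Omega$ of $\Z_p[G]$-lattices with the following property. If $L/K$ is a Galois extension of totally real $p$-rational number fields with group $G$, then $\Z_p\otimes E_L$ is factor equivalent to $X\oplus\Z_p[G]^m$ for some $X\in\Omega$ and some $m\ge0$.
\end{thmx}

For a set $S$ of primes of $F$, let $F_S$ be the maximal pro-$p$ extension of $F$ unramified outside $S$. Let $S_p$ be the set of primes above $p$.

\begin{thmx}[Bouazzaoui--Lim]\label{thmD}
Let $p$ be an odd prime, $F$ a totally real number field, and $\q\nmid p$ a prime of $F$ such that $F_{S_p\cup\{\q\}}$ has only one place above $p$. Let $L/K$ be a Galois extension of number fields with group $G$ such that $K\neq\Q$ and
\[
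F_{\{\q\}}\subseteq K\subseteq L\subset F_{S_p\cup\{\q\}}.
\]
Then the $\Z[G]$-lattices $E_L$ and $\A_G\oplus I_G\oplus\Z\oplus\Z[G]^{[K:\Q]-2}$ are factor equivalent.
\end{thmx}

The condition $K\ne\Q$ only ensures that the last exponent is non-negative. In \cite{BL} it is also assumed that $F$ is $p$-rational and that $\q$ does not split in its cyclotomic $\Z_p$-extension. Our proof does not use these two assumptions.

\begin{center}
\textbf{Notations}
\end{center}

Tensor products are over $\Z$. For a positive rational number $x$ and a prime $\ell$, we write $|x|_\ell=\ell^{v_\ell(x)}$ for the $\ell$-part of $x$. The set of subgroups of $G$ is $\mathscr{S}(G)$, and $\varepsilon\colon\Z[G]\to\Z$ is the augmentation, with kernel $I_G$. For a number field $M$, we write $R_M$ for the regulator, $M_\infty$ for the cyclotomic $\Z_p$-extension, $\HH_M$ for the Hilbert $p$-class field, and $\h_M=|h_M|_p$. Finally, $\E_M:=\Z_p\otimes E_M$.

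\section{Factor equivalence}\label{sec-factor}

In this section we recall the definitions and prove two standard lemmas (cf. \cite{deSmit,Bartel14}). Let $G$ be a finite group, and let $\pi_H$ be the character of $\Q[G/H]$.

\begin{defi}
A \textit{$G$-relation} is a formal sum $\sum_{H\le G}n_HH$ with $n_H\in\Z$ and $\sum n_H\pi_H=0$. For functions $f,f'\colon\mathscr{S}(G)\to\R_{>0}$, we write $f\sim f'$ if
\[
\prod_Hf(H)^{n_H}=\prod_Hf'(H)^{n_H}
\]
for every $G$-relation. A function $f$ from $\mathscr S(G)$ to an abelian group $B$ is \textit{factorisable} if there are elements $b_\chi$ of an abelian group containing $B$, indexed by the irreducible complex characters of $G$, such that $f(H)=\prod_\chi b_\chi^{\langle\chi,\pi_H\rangle}$ for all $H$.
\end{defi}

The relation $\sim$ respects products and quotients. For functions with rational values, $f\sim f'$ holds if and only if $|f|_\ell\sim|f'|_\ell$ for every prime $\ell$.

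\begin{lemm}\label{fact}
A function $f$ from $\mathscr S(G)$ to a subgroup of $\R_{>0}$ is factorisable if and only if $f\sim1$.
\end{lemm}

\begin{proof}
If $f$ is factorisable, then $\prod_Hf(H)^{n_H}=\prod_\chi b_\chi^{\langle\chi,\sum n_H\pi_H\rangle}$, which is $1$ for a $G$-relation. Conversely, if $f\sim1$, then $\pi_H\mapsto f(H)$ defines a homomorphism on the additive group generated by the $\pi_H$. As $\R_{>0}$ is divisible, it extends to the group of all virtual characters. Take $b_\chi$ to be the image of $\chi$.
\end{proof}

\begin{lemm}\label{det}
Let $V$ be a finite-dimensional representation of $G$ over a field of characteristic $0$, and let $\varphi$ be a $G$-automorphism of $V$. Then $\prod_H\det(\varphi\,|\,V^H)^{n_H}=1$ for every $G$-relation $\sum n_HH$.
\end{lemm}

\begin{proof}
The modules $\bigoplus_{n_H>0}\Q[G/H]^{n_H}$ and $\bigoplus_{n_H<0}\Q[G/H]^{-n_H}$ have the same character, so they are isomorphic. Applying $\Hom_{\Q[G]}(-,V)$ gives an isomorphism
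\[
\bigoplus_{n_H>0}(V^H)^{n_H}\simeq\bigoplus_{n_H<0}(V^H)^{-n_H}
\]
that commutes with $\varphi$. Now take determinants.
\end{proof}

Taking $V=\R$ with trivial action, we see that every constant function is $\sim1$.

By an \textit{isogeny} of $\Z[G]$-lattices, or of $\Z_\ell[G]$-lattices, we mean an injective homomorphism $\imath\colon\mathcal M\to\mathcal N$ with finite cokernel. One exists whenever the two lattices have isomorphic rational representations. Its \textit{index function} is
\[
[\imath](H):=\bigl(\mathcal N^H:\imath(\mathcal M^H)\bigr).
\]
Index functions multiply under composition and under direct sums. For $\Z[G]$-lattices we have $[\Z_\ell\otimes\imath]=|[\imath]|_\ell$.

\begin{defi}\label{def-fe}
The lattices $\mathcal M$ and $\mathcal N$ are \textit{factor equivalent} if there is an isogeny $\imath\colon\mathcal M\to\mathcal N$ such that $[\imath]$ is factorisable. By Lemma \ref{fact}, this means that $[\imath]\sim1$.
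\end{defi}

\begin{rema}\label{indep}
The choice of $\imath$ does not matter. Two isogenies differ by an automorphism $\varphi$ of the rational representation $V$. The quotient of their index functions is the absolute value of $\det(\varphi\,|\,V^H)$, or its $\ell$-part in the case of $\Z_\ell[G]$-lattices, and this is $\sim1$ by Lemma \ref{det}.
\end{rema}

\section{Index functions of some standard lattices}\label{sec-standard}

The lattices $I_G$ and $\A_G$ were compared by Fr\"ohlich \cite{Frohlich88} for abelian $G$, and by means of regulator constants in \cite[\S4]{BL}. It is enough to look at the natural maps
\[
\alpha\colon I_G\to\A_G,\quad x\mapsto\bar x,\qquad\qquad
\beta\colon\Z[G]\to\A_G\oplus\Z,\quad x\mapsto(\bar x,\varepsilon(x)).
\]
Both are injective because $\varepsilon(s_G)=|G|\neq0$, and hence are isogenies by comparison of ranks. The map $\beta$ is needed only for Theorem \ref{thmD}.

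\begin{lemm}\label{standard}
For every $H\le G$, we have $[\alpha](H)=(G:H)$ and $[\beta](H)=|G|$.
\end{lemm}

\begin{proof}
Since $H^1(H,\Z s_G)=\Hom(H,\Z)=0$, we have $\A_G^H=\Z[G]^H/\Z s_G$. The augmentation maps $\Z[G]^H$ onto $|H|\Z$ with kernel $I_G^H$, and it maps $\Z s_G$ onto $|G|\Z$. On $H$-invariants, the cokernel of $\alpha$ is therefore $|H|\Z/|G|\Z$, and that of $\beta$ is $\Z/\varepsilon(\Z s_G)=\Z/|G|\Z$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec-A}

For a number field $M$, let $Y_M$ be the group of formal $\Z$-linear combinations of the infinite places of $M$ with coefficient sum $0$. Let $\|\cdot\|_v$ be the usual absolute value at a real place $v$, and its square at a complex place. By Dirichlet's unit theorem, the map
\[
\Log_M\colon E_M\to\R\otimes Y_M,\qquad u\mapsto\sum_{v\mid\infty}\log\|u\|_v\cdot v,
\]
is injective, and its image is a full lattice. Normalize the volume on $\R\otimes Y_M$ so that $Y_M$ has covolume $1$. This is Lebesgue measure after one coordinate is deleted, so $\Log_M(E_M)$ has covolume $R_M$. (In dimension $0$, covolumes and determinants are $1$.)

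Let $L/K$ be a Galois extension of number fields with group $G$, unramified at the infinite places. Suppose that $K$ has $d$ infinite places, and choose places $v_1,\dots,v_d$ of $L$ above them. The free abelian group on the infinite places of $L$ has the $\Z[G]$-basis $v_1,v_2-v_1,\dots,v_d-v_1$. Hence
\begin{equation}\label{Y}
Y_L\simeq I_G\oplus\Z[G]^{d-1}.
\end{equation}
As $\Log_L$ is $G$-equivariant, $Y_L$ and $E_L$ have the same character, so there is an isogeny $Y_L\to E_L$.

\begin{prop}[cf. {\cite{Frohlich89}, \cite[Thm.~5.2]{deSmit}}]\label{index}
For every isogeny $\imath\colon Y_L\to E_L$, we have, as functions of $H$,
\[
[\imath](H)\sim\frac{h_{L^H}\,\lambda(H)}{w_{L^H}}.
\]
\end{prop}

\begin{proof}
Extend $\Log_L\circ\,\imath$ linearly to a $G$-automorphism $\varphi$ of $V=\R\otimes Y_L$. Fix $H$ and put $M=L^H$. The exact sequence
\[
\OO_M^\times\longrightarrow E_L^H\longrightarrow H^1(H,\mu(L))\longrightarrow H^1(H,\OO_L^\times)
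\]
shows that $(E_L^H:E_M)=\lambda(H)$.

Identify $Y_M$ with $Y_L^H$ by sending each infinite place of $M$ to the sum of the places above it. Since these places are unramified, $\Log_M$ becomes the restriction of $\Log_L$ to $E_M$. Thus the lattice $\Log_L(E_L^H)$ in $V^H=\R\otimes Y_M$ has covolume $R_M/\lambda(H)$. Its sublattice $\Log_L(\imath(Y_L^H))=\varphi(Y_M)$ has covolume $|\det(\varphi\,|\,V^H)|$. Dividing the two covolumes and using Lemma \ref{det}, we obtain
\[
[\imath](H)=|\det(\varphi\,|\,V^H)|\cdot\frac{\lambda(H)}{R_{L^H}}\sim\frac{\lambda(H)}{R_{L^H}}.
\]

The Dedekind zeta function $\zeta_{L^H}$ is the Artin $L$-function of $\pi_H$. Hence $\prod_H\zeta_{L^H}^{\,n_H}=1$ for every $G$-relation. By the class number formula, the leading coefficient of $\zeta_M$ at $0$ is $-h_MR_M/w_M$. This gives the classical Brauer--Kuroda relation $1/R_{L^H}\sim h_{L^H}/w_{L^H}$, and the claim follows.
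\end{proof}

The automorphism $\varphi$ is the familiar one from the definition of Stark's regulator (cf. \cite[Ch.~I]{Tate}).

\begin{proof}[Proof of Theorem \ref{thmA}]
An admissible field has one infinite place, so $Y_K\simeq I_G$ by \eqref{Y}. Choose an isogeny $\jmath\colon\A_G\to E_K$. Lemma \ref{standard} and Proposition \ref{index} give
\[
[\jmath](H)=\frac{[\jmath\circ\alpha](H)}{(G:H)}\sim\frac{|H|\cdot h_{K^H}\cdot\lambda(H)}{w_{K^H}},
\]
where we have dropped the constant $|G|$. By Definition \ref{def-fe}, the two lattices are factor equivalent exactly when the right-hand side is $\sim1$.
\end{proof}

\section{The units of totally real $p$-rational number fields}\label{sec-prat}

This section and the next do not depend on Part I. Let $p$ be an odd prime, and let $F$ be a totally real Galois extension of $\Q$ with finite group $G$. Let $U$ be the product of the groups of principal units of the completions $F_\p$ for $\p\mid p$. It is a finitely generated $\Z_p$-module of rank $|G|$. As a $G$-module,
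\[
(\Z_p\otimes\OO_F)^\times=\prod_{\p\mid p}\OO_{F_\p}^\times
\]
is the direct product of $U$ and a finite group of order prime to $p$. In particular $U^G=1+p\Z_p\simeq\Z_p$. We write $N\colon U\to U^G$ for the norm.

The diagonal embedding, followed by the projection onto $U$, induces a $G$-homomorphism $\delta\colon\E_F\to U$. By class field theory, $U/\delta(\E_F)$ embeds in the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$ (cf. \cite[\S13.1]{Washington}). The following consequence is standard in the theory of abelian $p$-ramification (cf. \cite{Gras}).

\begin{lemm}\label{kernel}
If $F$ is $p$-rational, then the sequence of $G$-modules
\[
1\longrightarrow\E_F\xrightarrow{\ \delta\ }U\xrightarrow{\ N\ }NU\longrightarrow1
\]
is exact.
\end{lemm}

\begin{proof}
By $p$-rationality, $U/\delta(\E_F)$ embeds in $\Z_p$. So $\delta(\E_F)$ has rank at least $|G|-1$. As $\E_F$ is free of rank $|G|-1$, the map $\delta$ is injective.

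Global units have norm $\pm1$ and $p$ is odd, so $N$ induces a $\Z_p$-linear map $U/\delta(\E_F)\to U^G\simeq\Z_p$. This map is non-zero, because $N(x)=x^{|G|}$ for $x\in U^G$. A non-zero linear map from a submodule of $\Z_p$ to $\Z_p$ is injective. Hence $\ker N=\delta(\E_F)$.
\end{proof}

We also need a classical local computation. Fix $\p\mid p$. Let $e$ be the ramification index of $F_\p/\Q_p$, and let $e'$ be that of its maximal abelian subextension. Note that $e'$ divides $e$.

\begin{lemm}\label{local}
We have $|H^1(G,U)|=|e|_p$ and $(U^G:NU)=|e'|_p$.
\end{lemm}

\begin{proof}
Put $D=\Gal(F_\p/\Q_p)$. By Shapiro's lemma, the Tate group $\hat H^i(G,U)$ is the $p$-primary part of $\hat H^i(D,\OO_{F_\p}^\times)$. The valuation sequence
\[
1\to\OO_{F_\p}^\times\to F_\p^\times\xrightarrow{v_\p}\Z\to0
\]
and Hilbert's Theorem 90 give $H^1(D,\OO_{F_\p}^\times)\simeq\Z/v_\p(\Q_p^\times)=\Z/e\Z$.

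The reciprocity isomorphism $\Q_p^\times/N_{F_\p/\Q_p}F_\p^\times\simeq D^{\ab}$ carries the image of $\Z_p^\times$ onto the inertia subgroup of $D^{\ab}$ (cf. \cite[Ch.~XIII, \S4]{SerreLF}). A unit that is a norm is the norm of a unit. So $\hat H^0(D,\OO_{F_\p}^\times)$ is isomorphic to this inertia subgroup, which has order $e'$.
\end{proof}

\section{Non-existence of Minkowski units}\label{sec-B}

We keep the notation of \S\ref{sec-prat}.

\begin{prop}\label{H1}
If $F$ is $p$-rational, then $|H^1(G,\E_F)|=|G|_p\cdot|e/e'|_p$, where $|G|_p$ is the $p$-part of the order of $G$. In particular, $|H^1(G,\E_F)|\ge|G|_p$.
\end{prop}

\begin{proof}
The group $G$ acts trivially on the torsion-free group $NU$, so $H^1(G,NU)=0$. The cohomology sequence of Lemma \ref{kernel} therefore gives an exact sequence
\[
1\longrightarrow NU/N(U^G)\longrightarrow H^1(G,\E_F)\longrightarrow H^1(G,U)\longrightarrow1.
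\]
The subgroup $N(U^G)$ consists of the $|G|$-th powers in $U^G\simeq\Z_p$, so it has index $|G|_p$ in $U^G$. By Lemma \ref{local}, the left-hand term has order $|G|_p/|e'|_p$ and the right-hand term has order $|e|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\E_F\simeq\Z_p[G]/(s_G)$. Then there is an exact sequence $0\to\Z_p\to\Z_p[G]\to\E_F\to0$, and hence
\[
H^1(G,\E_F)\simeq H^2(G,\Z_p)\simeq\Hom(G,\Q_p/\Z_p).
\]
This group has order $|G^{\ab}|_p$. Proposition \ref{H1} now gives $|G^{\ab}|_p\ge|G|_p$, so $p$ does not divide $|[G,G]|$. This proves the first assertion.

A Galois $p$-extension of $\Q$ has odd degree and is therefore totally real. If it is non-abelian, then $[G,G]$ is a non-trivial $p$-group. The last assertion follows.
\end{proof}

\begin{rema}
The first assertion applies well beyond $p$-groups. For instance, it covers totally real $p$-rational fields whose group is dihedral of order $2p^n$ with $n\ge1$, or is the symmetric group $S_n$ with $n\ge p$. In the other direction, the longer argument of \cite[\S7]{BL} gives something that is not part of the theorem: if $p$ does not split in the non-abelian $p$-rational $p$-extension $F$, then $E_F$ is not even factor equivalent to $\A_G$. We do not reprove that supplement.
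\end{rema}

\section{Relative Galois module structure of the unit lattices}\label{sec-rel}

Let $p$ be an odd prime, and let $L/K$ be a Galois extension of totally real number fields with group $G$. Since $\mu(L)=\{\pm1\}$, the numbers $w_{L^H}$ and $\lambda(H)$ are powers of $2$. Taking $p$-parts in Proposition \ref{index}, we find that
\begin{equation}\label{ppart}
|[\imath](H)|_p\sim\h_{L^H}\qquad\text{for every isogeny }\imath\colon Y_L\to E_L.
\end{equation}
The two proofs below follow the plan of \cite[\S8]{BL}, with \eqref{ppart} in place of regulator constants.

\begin{lemm}[cf. {\cite[\S6.1]{BL}}]\label{bound}
If $L$ is $p$-rational, then $|H|^{-1}\le\h_{L^H}/\h_L\le|H|$ for every $H\le G$.
\end{lemm}

\begin{proof}
Put $M=L^H$. The inclusion $\HH_M\subseteq\HH_L$ gives $\h_M\le[\HH_L:M]=|H|\,\h_L$.

By $p$-rationality, $\HH_L\subseteq L_\infty=LM_\infty$. The group $\Gal(L_\infty/L)\simeq\Z_p$ is central in $\Gal(L_\infty/M)\subseteq H\times\Gal(M_\infty/M)$. So the $p$-class group of $L$ is cyclic, and $H$ acts trivially on it. The norm to $M$, followed by extension of ideals, is then the $|H|$-th power map of this cyclic group. Its image has order at least $\h_L/|H|$ and at most $\h_M$.
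\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
To each extension $L/K$ as in the theorem, with its group identified with $G$, attach the function $c(H)=\h_{L^H}/\h_L$. Its values are powers of $p$, so by Lemma \ref{bound} only finitely many functions occur. For each of them, choose an extension $L_c/K_c$ giving rise to it with $[K_c:\Q]$ minimal. Let $\Omega$ be the set of the lattices $\E_{L_c}$.

Now let $L/K$ have the function $c$. Put $m=[K:\Q]-[K_c:\Q]\ge0$ and $W=E_{L_c}\oplus\Z[G]^m$. By \eqref{Y}, we have $Y_L\simeq Y_{L_c}\oplus\Z[G]^m$. Let $\imath\colon Y_L\to W$ be the direct sum of an isogeny $Y_{L_c}\to E_{L_c}$ and the identity, and choose an isogeny $\jmath\colon W\to E_L$. Applying \eqref{ppart} to both extensions, we obtain
\[
|[\jmath](H)|_p=\frac{|[\jmath\circ\imath](H)|_p}{|[\imath](H)|_p}\sim\frac{\h_{L^H}}{\h_{L_c^H}}=\frac{\h_L}{\h_{L_c}}\sim1.
\]
Hence $\E_L$ is factor equivalent to $\E_{L_c}\oplus\Z_p[G]^m$.
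\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $S=S_p\cup\{\q\}$. The group $G$ is a $p$-group, and $L$ is totally real because $p$ is odd. The inertia subgroup of $\Gal(F_S/F)$ at the unique place above $p$ is normal, and its fixed field is $F_{\{\q\}}$. So $F_S/L^H$ is totally ramified at that place for every $H\le G$. On the other hand, $\HH_{L^H}\subseteq F_S$ by the maximality of $F_S$. Hence $\h_{L^H}=1$.

Let $\imath\colon Y_L\to E_L$ be any isogeny. By \eqref{ppart}, we have $|[\imath]|_p\sim1$. A prime $\ell\neq p$ does not divide $|G|$, so $\Z_\ell[G]$-lattices with the same character are isomorphic (cf. \cite[\S15.5]{SerreLR}). Remark \ref{indep} then gives $|[\imath]|_\ell\sim1$. Therefore $[\imath]\sim1$.

Put $W=\A_G\oplus I_G\oplus\Z\oplus\Z[G]^{[K:\Q]-2}$. Applying $\beta$ to one summand $\Z[G]$ in \eqref{Y} gives an isogeny $\gamma\colon Y_L\to W$, and $[\gamma]$ is the constant $|G|$ by Lemma \ref{standard}. Thus any isogeny $\jmath\colon W\to E_L$ satisfies $[\jmath]=[\jmath\circ\gamma]/[\gamma]\sim1$.
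\end{proof}

\end{document}
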